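\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\Cy}{\mathcal C}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal cloaks of bounded contrast in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least visibility, uniformly in the hidden object, of a planar electrostatic cloak of given thickness and ellipticity, and we show that exactly one cloak attains it. The competitors need not be symmetric or regular, nor come from a change of variables. We also prove the conjecture of Capdeboscq and Vogelius that radial transformations minimize the anisotropy. For isotropic materials, concentric laminates are optimal among cloaks with an axis of symmetry, and without symmetry their exponent is within a factor $4/\pi$ of the best one.
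\end{abstract}

\maketitle

\section{Introduction}

Let $B_r\subset\R^2$ be the disc of radius $r$ centered at the origin. Fix $R>1$ and put $S=B_R\setminus\overline{B_1}$. By a conductivity we mean a measurable field of real symmetric matrices whose eigenvalues lie between two positive constants. A \emph{cloak} is a conductivity $\sigma$ in $S$, and a \emph{content} is a conductivity $a$ in $B_1$. Together they define a Dirichlet to Neumann map $\Lambda_{\sigma,a}:H^{1/2}(\partial B_R)\to H^{-1/2}(\partial B_R)$ through
\begin{equation}\label{DN}
\langle\Lambda_{\sigma,a}\varphi,\varphi\rangle=\min_{u|_{\partial B_R}=\varphi}\Big(\int_S\sigma\nabla u\cdot\nabla u+\int_{B_1}a\nabla u\cdot\nabla u\Big).
\end{equation}
Let $\Lambda_0$ be the map of the homogeneous disc, $\sigma=a=I$. A good cloak keeps $\Lambda_{\sigma,a}$ close to $\Lambda_0$ whatever the content is. Accordingly, we define its \emph{visibility} by
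\begin{equation}\label{vis}
\V(\sigma)=\sup_a\ \sup_{\varphi\ne\mathrm{const}}\ \Big|\log\frac{\langle\Lambda_{\sigma,a}\varphi,\varphi\rangle}{\langle\Lambda_0\varphi,\varphi\rangle}\Big|.
\end{equation}
When small, this agrees to first order with $\sup_a\|\Lambda_{\sigma,a}-\Lambda_0\|$ in the natural operator norm, see Remark \ref{opnorm}.

Perfect cloaks are obtained by blowing up a point, and they are singular \cite{GLU,PSS}. In the plane this cannot be avoided, because of the uniqueness theorems for the Calder\'on problem \cite{AP,ALP,ALP2}. The usual remedy \cite{KSVW} is to blow up a small disc instead. For $0<\varepsilon<1$ let $\mathcal F_\varepsilon$ be the set of bi-Lipschitz homeomorphisms $F:\overline{B_R}\setminus B_\varepsilon\to\overline S$ that fix $\partial B_R$ pointwise. The cloak $F_*I=(DF\,DF^t/\det DF)\circ F^{-1}$ has visibility
\[
\V_\varepsilon=\log\frac{R^2+\varepsilon^2}{R^2-\varepsilon^2},
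\]
and its contrast grows as $\varepsilon\to0$. One is thus led to ask how small the visibility can be made with materials of a given contrast.

Griesmaier and Vogelius \cite{GV} solved this optimization problem within the class of radial maps $F$, and found that the visibility can be exponentially small in the contrast. Capdeboscq and Vogelius \cite{CV} gave evidence for the conjecture that non-radial maps do no better; see also \cite{NV}. Most cloaks, however, are not of the form $F_*I$, since $\det F_*I=1$. A variable determinant produces reflections, and for a fixed content these are known to improve the invisibility considerably \cite{AKLL}. Bounds valid for every design have been computed by duality for waves of a fixed frequency \cite{JGCS}, but we know of no optimal bound for \eqref{vis} over all cloaks.

Our first theorem gives such a bound. Let $e_r,e_\theta$ be the polar frame and set
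\begin{equation}\label{pq}
p=\sigma^{-1}e_r\cdot e_r,\qquad q=\sigma e_\theta\cdot e_\theta,\qquad L(\sigma)=\frac1{2\pi}\int_S\max(p,q)\,\frac{dx}{|x|^2}.
\end{equation}
Thus $p$ is the radial resistivity and $q$ the tangential conductivity. For $K\ge1$ we denote by $\mathcal M_K$ the set of cloaks with $K^{-1}I\le\sigma\le KI$.

\begin{Theorem}\label{main}
Every cloak satisfies $\V(\sigma)\ge\log\coth L(\sigma)$. In particular,
\[
\min_{\sigma\in\mathcal M_K}\V(\sigma)=\log\frac{R^{2K}+1}{R^{2K}-1},
\]
and the only minimizer is $\sigma_K=K^{-1}e_r\otimes e_r+K\,e_\theta\otimes e_\theta$.
\end{Theorem}

Hence no microstructure improves on the radial power map, whose push-forward is $\sigma_K$. In Section 2 we prove more: for every $k$, a $2k$-dimensional space of voltages detects the content at the level $e^{-2kL(\sigma)}$. The lower bounds also hold for shells of other shapes, see Remark \ref{shapes}.

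The effect to be detected is exponentially small, so it is lost if one compares energies with those of a homogeneous medium. We study instead the gap between a perfectly conducting and a perfectly insulating content. By Caccioppoli's inequality this gap is a compact operator, as in \cite{FKR}. Each of its eigenfunctions unfolds, by reflections, to a Floquet solution on an infinite cylinder. Together with its stream function, this solution is a quasiregular map without zeros. Compactness lets us compute the winding number of this map by deforming $\sigma$ to the identity, an argument modelled on the treatment of asymptotic operators in \cite{HWZ}. A length--area inequality then bounds the Floquet exponent from above. The opposite bound corresponds to the classical optimal H\"older exponent \cite{PS}. The argument is two-dimensional; recall that in three dimensions even uniqueness fails for measurable conductivities \cite{OA}.

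We turn next to costs of integral type. Put $K_\sigma=\max(\|\sigma\|,\|\sigma^{-1}\|)$ and, for $F\in\mathcal F_\varepsilon$, $K_F=K_{F_*I}\circ F=\|DF\|^2/\det DF$. The measure of anisotropy in \cite{GV,CV} is a power mean of $\tr F_*I$, and $(\tr F_*I)\circ F=K_F+K_F^{-1}$. We call $F$ radial if $F(x)=h(|x|)x/|x|$.

\begin{Theorem}\label{radial}
Let $0<\varepsilon<1$, and let $\Psi(r,s)\ge0$ be a Borel function which is convex and nondecreasing in $s\ge1$.
\begin{enumerate}
\item[(i)] For every cloak $\sigma$ with $\V(\sigma)\le\V_\varepsilon$ there is a radial $G\in\mathcal F_\varepsilon$ such that
\[
\int_S\Psi(|x|,K_{G_*I})\,dx\le\int_S\Psi(|x|,K_\sigma)\,dx .
\]
\item[(ii)] For every $F\in\mathcal F_\varepsilon$ there is a radial $G\in\mathcal F_\varepsilon$ such that
\[
\int_{B_R\setminus B_\varepsilon}\Psi(|x|,K_G)\,dx\le\int_{B_R\setminus B_\varepsilon}\Psi(|x|,K_F)\,dx .
\]
For $\Psi=(s+s^{-1})^\beta$, $1\le\beta<\infty$, the inequality is strict unless $F$ is radial.
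\end{enumerate}
\end{Theorem}

This proves the conjecture of \cite{CV}, with the mean taken over either annulus. Part (ii) needs only a classical modulus inequality \cite{RW}, and it is close to the results on mean distortion in \cite{AIM2,MM}. Part (i), in which the competitor need not come from a map, rests on Theorem \ref{main}.

Finally, anisotropic cloaks can be imitated by layers of isotropic materials \cite{GKLU}, with convergence in the operator norm when the medium is left unchanged near the boundary \cite{FKR}. Equal layers of conductivities $K$ and $K^{-1}$ imitate $\sigma_{K_*}$, where $K_*=\frac12(K+K^{-1})$. The next result compares them with all other isotropic designs.

\begin{Theorem}\label{iso}
Let $\sigma=\gamma I$, with $K^{-1}\le\gamma\le K$.
\begin{enumerate}
\item[(i)] One always has $\V(\sigma)\ge\log\coth\big(\frac4\pi K_*\log R\big)$.
\item[(ii)] If $\gamma$ is symmetric with respect to a line through the origin, then $\V(\sigma)\ge\log\coth(K_*\log R)$. This value is the limit of the visibilities of a sequence of concentric laminates.
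\end{enumerate}
\end{Theorem}

We have not been able to remove the symmetry assumption from (ii). Thus, for general isotropic cloaks, the optimal exponent is determined here only up to the factor $4/\pi$.

Section 2 contains the estimate of the gap. Theorem \ref{main} is deduced in Section 3, Theorem \ref{radial} is proved in Section 4, and Section 5 is devoted to isotropic materials.

\section{The gap between conducting and insulating contents}

Put $m=\log R$ and $\T=\R/2\pi\mathbb Z$. The conformal change $x=e^{t+i\theta}$ identifies $S$ with the cylinder $\Cy=(0,m)\times\T$. It preserves energies if $\sigma$ is written in the frame $e_1=e_r$, $e_2=e_\theta$. From now on we use these coordinates, so that $p=(\sigma^{-1})_{11}$ and $q=\sigma_{22}$. Besides $L=L(\sigma)$ we shall need
\[
P=\frac1{2\pi}\int_\Cy p,\qquad Q=\frac1{2\pi}\int_\Cy q .
\]

For real $\varphi\in H^{1/2}(\T)$, let $u^i$ minimize $\int_\Cy\sigma\nabla u\cdot\nabla u$ among the functions with $u(m,\cdot)=\varphi$. Let $u^c$ be the minimizer under the additional constraint that $u(0,\cdot)$ be constant. We denote the two minima by $E^i(\varphi)\le E^c(\varphi)$, and use the same letters for the associated bilinear forms. The Euler--Lagrange equations read
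\begin{equation}\label{EL}
\int_\Cy\sigma\nabla u^i\cdot\nabla w=E^i(\varphi,w(m,\cdot)),\qquad
\int_\Cy\sigma\nabla u^c\cdot\nabla w=E^c(\varphi,w(m,\cdot)).
\end{equation}
The first holds for all $w\in H^1(\Cy)$, the second for those with $w(0,\cdot)$ constant. By the trace theorem, $E^i$ is an equivalent inner product on $X=H^{1/2}(\T)/\R$.

We shall see that the problem $E^c(\varphi,\cdot)=\kappa E^i(\varphi,\cdot)$ has an orthogonal basis of eigenfunctions in $X$, with eigenvalues $\kappa_1\ge\kappa_2\ge\dots>1$. We write them as
\[
\kappa_j=\coth^2\ell_j,\qquad 0<\ell_1\le\ell_2\le\cdots .
\]

\begin{Theorem}\label{gap}
For every cloak and every $k\ge1$,
\[
\ell_{2k-1}\le\ell_{2k}\le k\,\min\Big\{L,\ \frac4\pi\sqrt{PQ}\Big\}.
\]
If $\sigma\in\mathcal M_K$ and $\ell_j=kKm$ for some $j\in\{2k-1,2k\}$, then $\sigma=\sigma_K$.
\end{Theorem}

We divide the proof into four lemmas, and first recall some standard facts. A weak solution of $\nabla\cdot\sigma\nabla u=0$ has, locally, a stream function $v$, defined by
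\begin{equation}\label{stream}
v_t=-(\sigma\nabla u)_2,\qquad v_\theta=(\sigma\nabla u)_1 .
\end{equation}
It solves $\nabla\cdot\sigma^*\nabla v=0$, with $\sigma^*=\sigma/\det\sigma$. The map $f=u+iv$ has Jacobian
\[
J=u_tv_\theta-u_\theta v_t=\sigma\nabla u\cdot\nabla u\ge c|Df|^2,
\]
so it is quasiregular. A nonconstant quasiregular map on a connected domain is a holomorphic function composed with a quasiconformal homeomorphism. Hence it is continuous, its fibres are discrete, the argument principle holds with positive multiplicities, and $J>0$ almost everywhere \cite[Chapters 3 and 5]{AIM}.

\begin{Lemma}\label{compact}
The form $E^c-E^i$ is represented on $(X,E^i)$ by a compact, nonnegative and injective operator.
\end{Lemma}

\begin{proof}
Let $\chi(t)$ be smooth, with $\chi(0)=1$ and $\chi(m)=0$. Then $(1-\chi)u^i$ is a competitor for $E^c(\varphi)$. Using \eqref{EL} with $w=\chi u^i$ and with $w=\chi^2u^i$, we get
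\[
0\le E^c(\varphi)-E^i(\varphi)\le\int_\Cy\sigma\nabla(\chi u^i)\cdot\nabla(\chi u^i)=\int_\Cy(u^i)^2\,\sigma\nabla\chi\cdot\nabla\chi .
\]
Compactness follows from Rellich's theorem.

If $E^c(\varphi)=E^i(\varphi)$, then $u^i=u^c$, and after subtracting a constant $u^i(0,\cdot)=0$. By \eqref{EL}, the extension of $u^i$ by zero is a solution in $(-m,m)\times\T$. It vanishes on an open set, hence everywhere, and $\varphi$ is constant.
\end{proof}

Now let $\mathsf R=\diag(-1,1)$. We extend $\sigma$ to $T=(-m,m)\times\T$ by $\sigma(-t,\theta)=\mathsf R\sigma(t,\theta)\mathsf R$, and then to $\R\times\T$ with period $2m$ in $t$. Observe that $p$ and $q$ are even in $t$.

\begin{Lemma}\label{floquet}
Let $\varphi$ be an eigenfunction with eigenvalue $\kappa=\coth^2\ell$. It gives rise to a solution $u$ in $\R\times\T$, with a single-valued stream function $v$, such that $f=u+iv$ satisfies
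\begin{equation}\label{mult}
f(t+2m,\theta)=e^{2\ell}f(t,\theta).
\end{equation}
The map $f$ has no zeros.
\end{Lemma}

\begin{proof}
Add a constant to $\varphi$ so that $u^c(0,\cdot)=0$. Extend $u^c$ oddly and $u^i$ evenly in $t$, and set
\[
u=u^c+\sqrt\kappa\,u^i\quad\text{in }T,\qquad \mu=\frac{\sqrt\kappa+1}{\sqrt\kappa-1}=e^{2\ell}.
\]
Then $u(\pm m,\cdot)=(\sqrt\kappa\pm1)\varphi$. Let $w\in H^1(T)$ have traces $w_\pm$ on $t=\pm m$. Applying \eqref{EL} to the odd and even parts of $w$, we find
\begin{equation}\label{flux}
\begin{aligned}
\int_T\sigma\nabla u\cdot\nabla w&=E^c(\varphi,w_+-w_-)+\sqrt\kappa\,E^i(\varphi,w_++w_-)\\
&=(\kappa-\sqrt\kappa)\,E^i(\varphi,\mu w_+-w_-).
\end{aligned}
\end{equation}
Extend $u$ by $u(t+2m,\theta)=\mu u(t,\theta)$. The traces match, so $u\in H^1_{loc}$. For compactly supported $w$, the identities \eqref{flux} on the translates of $T$ form a telescoping sum. Thus $u$ is a solution on the whole cylinder.

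If $w$ depends only on $t$, the right hand side of \eqref{flux} vanishes. Hence the flux of $u$ through the circles $t=\mathrm{const}$ is zero, and $v$ is single-valued. The function $v(t+2m,\theta)-\mu v(t,\theta)$ is constant. Since $\mu\ne1$, there is a unique choice of the additive constant in $v$ for which \eqref{mult} holds.

The map $f$ is not constant, so there is a circle $t=t_0$ on which it does not vanish. By \eqref{mult}, its winding numbers on $t=t_0$ and $t=t_0+2m$ are equal. The argument principle excludes zeros between these circles, and therefore everywhere.
\end{proof}

\begin{Def}
The \emph{degree} of an eigenfunction is the winding number about the origin of the curve $\theta\mapsto f(0,\theta)$.
\end{Def}

\begin{Lemma}\label{degree}
The eigenfunctions with eigenvalue $\kappa_{2k-1}$ or $\kappa_{2k}$ have degree $k$.
\end{Lemma}

\begin{proof}
Let $\sigma_s=(1-s)I+s\sigma$, $0\le s\le1$. Since $\sigma_s\le(1+C|s-s'|)\sigma_{s'}$, the forms $E^i_s$, $E^c_s$ depend continuously on $s$ in norm. By the max--min principle, so does each $\kappa_j(s)$. Fix $j$, and let $Z$ be the set of pairs $(s,\varphi)$ such that $\varphi$ is an eigenfunction for $\kappa_j(s)$ with norm one in $X$.

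The set $Z$ is compact. Indeed, let $(s_n,\varphi_n)\in Z$ and $s_n\to s$, and let $A_s$ be the operator of Lemma \ref{compact} for $\sigma_s$. Then
\[
(\kappa_j(s)-1)\varphi_n-A_s\varphi_n\to0\quad\text{in }X .
\]
As $A_s$ is compact and $\kappa_j(s)>1$, a subsequence of $\varphi_n$ converges, and its limit is an eigenfunction for $\kappa_j(s)$.

The functions $u^i$ and $u^c$ depend continuously on $(s,\varphi)$ in $H^1(\Cy)$. Hence $f$ depends continuously on $(s,\varphi)\in Z$ in $H^1_{loc}$. By the interior H\"older estimates for $u$ and $v$, it does so locally uniformly. Since $f$ has no zeros, the degree is locally constant on $Z$.

For fixed $s$, the admissible $\varphi$ form a sphere, which is either connected or a pair $\pm\varphi$. So they share one degree $d_j(s)$, and the compactness of $Z$ makes $d_j$ continuous. Finally, for $s=0$ we have $\kappa_{2k-1}=\kappa_{2k}=\coth^2km$ and $f=c\,e^{k(t+i\theta)}$.
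\end{proof}

The last ingredient is a length--area inequality in which the target may carry any norm.

\begin{Lemma}\label{area}
Let $f$ be as in Lemma \ref{floquet}, with degree $k$. Let $N(u,v)$ be a norm on $\R^2$, of class $C^1$ off the origin, whose unit ball has area $b_N$. Then
\begin{equation}\label{LA}
\ell\le\frac{k\,b_N}{4\pi^2}\int_T\big(N_u(f)^2\,p+N_v(f)^2\,q\big).
\end{equation}
\end{Lemma}

\begin{proof}
Put $\rho=\log N(f)$. The form $(u\,dv-v\,du)/N^2$ is closed in $\R^2\setminus\{0\}$, is invariant under dilations, and has period $2b_N$. Its pull-back by $f$ is $d\Theta$ for some $\Theta\in H^1_{loc}(\R^2)$. By \eqref{mult} and the definition of the degree, there is a constant $c$ such that
\[
\rho-\frac\ell m\,t\qquad\text{and}\qquad\Theta-\frac{k\,b_N}\pi\,\theta-ct
\]
are periodic in both variables. Euler's identity $uN_u+vN_v=N$ shows that $\rho_t\Theta_\theta-\rho_\theta\Theta_t=J/N^2$. The periodic parts do not contribute to the integral of a Jacobian over $T$, and $|T|=4\pi m$. Therefore
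\begin{equation}\label{two}
\int_T\rho_t=4\pi\ell,\qquad\int_T\frac J{N^2}=4k\,b_N\,\ell .
\end{equation}
By \eqref{stream}, $N\rho_t=\nabla u\cdot\xi$, where $\xi=N_ue_1-N_v\,\sigma e_2$. Since $e_1\cdot e_2=0$, we have $\sigma^{-1}\xi\cdot\xi=N_u^2p+N_v^2q$. Hence
\[
\rho_t^2\le\frac J{N^2}\,\big(N_u^2p+N_v^2q\big).
\]
The Cauchy--Schwarz inequality and \eqref{two} give
\[
(4\pi\ell)^2\le4k\,b_N\,\ell\int_T\big(N_u^2p+N_v^2q\big),
\]
which is \eqref{LA}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{gap}]
Let $j\in\{2k-1,2k\}$ and let $f$ correspond to an eigenfunction for $\kappa_j$. Its degree is $k$ by Lemma \ref{degree}. For the Euclidean norm, \eqref{LA} becomes
\begin{equation}\label{eucl}
\ell_j\le\frac k{4\pi}\int_T\frac{u^2p+v^2q}{u^2+v^2}\le kL .
\end{equation}

Next take $N=(|cu|^r+|v/c|^r)^{1/r}$, with $c>0$ and $r>1$. Then $|N_u|\le c$, $|N_v|\le c^{-1}$, and $b_N\to2$ as $r\to1$. We obtain $\ell_j\le\frac{2k}\pi(c^2P+c^{-2}Q)$, and the best choice of $c$ gives $\frac{4k}\pi\sqrt{PQ}$.

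Suppose finally that $\sigma\in\mathcal M_K$ and $\ell_j=kKm$. On the sets $\{u=0\}$ and $\{v=0\}$ the Jacobian vanishes almost everywhere, so they have measure zero. As $p,q\le K$, the first inequality in \eqref{eucl} forces $p=q=K$ almost everywhere. Together with $\sigma\le KI$ and $\sigma^{-1}\le KI$, this gives $\sigma e_2=Ke_2$ and $\sigma^{-1}e_1=Ke_1$.
\end{proof}

\section{Application to cloaking}

The two forms of Section 2 enclose the responses of all the contents.

\begin{Lemma}\label{extreme}
For every cloak and every $\varphi$,
\[
\inf_a\langle\Lambda_{\sigma,a}\varphi,\varphi\rangle=E^i(\varphi),\qquad\sup_a\langle\Lambda_{\sigma,a}\varphi,\varphi\rangle=E^c(\varphi).
\]
Consequently $\V(\sigma)\ge\log\coth\ell_1$.
\end{Lemma}

\begin{proof}
The bounds $E^i\le\langle\Lambda_{\sigma,a}\varphi,\varphi\rangle\le E^c$ are clear from \eqref{DN}. Take $a=sI$. Using an $H^1$ extension of $u^i$ as a competitor, we see that the energy tends to $E^i(\varphi)$ as $s\to0$. As $s\to\infty$, the minimizers in \eqref{DN} are bounded in $H^1(B_R)$ and their weak limits are constant in $B_1$. By lower semicontinuity, the energy tends to $E^c(\varphi)$.

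For an eigenfunction with eigenvalue $\kappa_1$ we then have
\[
\log\kappa_1=\log\frac{E^c(\varphi)}{\langle\Lambda_0\varphi,\varphi\rangle}+\log\frac{\langle\Lambda_0\varphi,\varphi\rangle}{E^i(\varphi)}\le2\V(\sigma).\qedhere
\]
\end{proof}

Let us compute the visibility of the cloaks which come from maps. If $\sigma=F_*I$ with $F\in\mathcal F_\varepsilon$, then $E^i$ and $E^c$ are the forms of the Laplacian on a cylinder of length $L_\varepsilon=\log(R/\varepsilon)$. On the Fourier modes $e^{\pm ik\theta}$, $k\ge1$, they equal the form of $\Lambda_0$ multiplied by $\tanh kL_\varepsilon$ and $\coth kL_\varepsilon$, respectively. By Lemma \ref{extreme},
\begin{equation}\label{maps}
\V(F_*I)=\log\coth L_\varepsilon=\V_\varepsilon .
\end{equation}
In particular, let $g(t)\ge1$ be bounded, with $\int_0^mg=L_\varepsilon$. Then
\begin{equation}\label{radialg}
\sigma=\diag(g(t)^{-1},g(t))
\end{equation}
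equals $G_*I$ for the radial map $G\in\mathcal F_\varepsilon$ whose inverse is $(t,\theta)\mapsto(m-\int_t^mg,\theta)$.

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{extreme} and Theorem \ref{gap} give
\[
\V(\sigma)\ge\log\coth\ell_1\ge\log\coth L(\sigma).
\]
For $\sigma\in\mathcal M_K$ we have $L(\sigma)\le Km$. Taking $g=K$ in \eqref{radialg}, we find $\V(\sigma_K)=\log\coth Km$, which is the value in the statement (for $K=1$, use the identity map). If $\sigma\in\mathcal M_K$ has this visibility, then $\ell_1\ge Km$. Hence $\ell_1=Km$, and $\sigma=\sigma_K$ by Theorem \ref{gap}.
\end{proof}

\begin{Remark}\label{opnorm}
Give $X$ the norm $\langle\Lambda_0\varphi,\varphi\rangle^{1/2}$ and let $\delta(\sigma)=\sup_a\|\Lambda_{\sigma,a}-\Lambda_0\|_{X\to X^*}$. Then $1-e^{-\V}\le\delta\le e^{\V}-1$. Lemma \ref{extreme} also gives $\delta\ge(\kappa_1-1)/(\kappa_1+1)=1/\cosh2\ell_1$. Therefore
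\[
\frac2{R^{2K}+R^{-2K}}\le\inf_{\sigma\in\mathcal M_K}\delta(\sigma)\le\frac2{R^{2K}-1}.
\]
\end{Remark}

\begin{Remark}\label{shapes}
The energies and the eigenvalues of $\sigma$ are conformally invariant, and the numbers $\kappa_j$ do not change when $\sigma$ is multiplied by a constant. Consider then any doubly connected Lipschitz shell, conformally equivalent to $(0,m)\times\T$, with $\alpha I\le\sigma\le\beta I$. Theorem \ref{gap} yields $\kappa_{2k}\ge\coth^2(km\sqrt{\beta/\alpha})$, and equality is attained. The resulting lower bound for the visibility holds with any reference map in place of $\Lambda_0$.
\end{Remark}

\section{Optimality of radial transformations}

In this section a bar denotes the mean over the circle $t=\mathrm{const}$. In both parts of Theorem \ref{radial} we construct a radial map whose distortion $g(t)$ is at most the circular mean $\overline K(t)$ of the given distortion $K$. This suffices, since by monotonicity and Jensen's inequality
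\begin{equation}\label{jensen}
\Psi(e^t,g(t))\le\Psi(e^t,\overline K(t))\le\overline{\Psi(e^t,K)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{radial}]
(i) Theorem \ref{main} and \eqref{maps} give $L_\varepsilon\le L(\sigma)$. Since $\max(p,q)\le K_\sigma$, we get
\[
m<L_\varepsilon\le\int_0^m\overline{K_\sigma}\,dt .
\]
As $\overline{K_\sigma}\ge1$, there is $c\ge1$ such that $g=\min(\overline{K_\sigma},c)$ has integral $L_\varepsilon$. The cloak \eqref{radialg} equals $G_*I$ for a radial $G\in\mathcal F_\varepsilon$, and $K_{G_*I}=g$. Now apply \eqref{jensen}.

(ii) In logarithmic coordinates, $F=(\tau,\Theta)$ maps $(\log\varepsilon,m)\times\T$ onto $\Cy$. It has the same distortion $K_F$; let $J_F$ be its Jacobian in these coordinates. We have
\begin{equation}\label{stretch}
\Theta_\theta^2\le|\partial_\theta F|^2\le\|DF\|^2=K_FJ_F .
\end{equation}
The image of each circle winds once around $\Cy$. Hence, for almost every $t$,
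\begin{equation}\label{circle}
4\pi^2\le\Big(\int_\T|\Theta_\theta|\,d\theta\Big)^2\le2\pi\overline{K_F}(t)\int_\T J_F\,d\theta .
\end{equation}
Since $\int J_F=|\Cy|=2\pi m$, it follows that
\[
\int_{\log\varepsilon}^m\frac{dt}{\overline{K_F}(t)}\le m<L_\varepsilon .
\]
Choose $c\ge1$ so that $g=\min(\overline{K_F},c)$ satisfies $\int_{\log\varepsilon}^mg^{-1}=m$. The radial map $G(t,\theta)=(\int_{\log\varepsilon}^tg^{-1},\theta)$ belongs to $\mathcal F_\varepsilon$ and has $K_G=g$. The inequality follows from \eqref{jensen}.

Suppose that equality holds for $\Psi=(s+s^{-1})^\beta$. This function is strictly increasing for $s\ge1$, so $g=\overline{K_F}$ almost everywhere. Then equality holds in \eqref{circle}, and hence in \eqref{stretch}, almost everywhere. Thus $\tau_\theta=0$, and $\partial_\theta$ is a direction of maximal stretching. The latter implies $\partial_tF\perp\partial_\theta F$, that is, $\Theta_t=0$. Since $F$ fixes the outer circle, $F(t,\theta)=(\tau(t),\theta)$.
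\end{proof}

\begin{Remark}
In both parts the supremum of the distortion does not increase either. If $F$ is of class $C^1$, so is the map $G$ in (ii).
\end{Remark}

\section{Isotropic materials}

We say that a cloak is \emph{symmetric} if, after a rotation, $\sigma(t,-\theta)=\mathsf R\sigma(t,\theta)\mathsf R$. For $\sigma=\gamma I$ this is the assumption of Theorem \ref{iso}(ii). Under this condition the factor $4/\pi$ can be removed from the bound for $\ell_1$.

\begin{Theorem}\label{sym}
Every symmetric cloak satisfies $\ell_1\le\sqrt{PQ}$.
\end{Theorem}

The proof uses the logarithmic substitution behind the variational formulas for principal eigenvalues, cf. \cite{Ho}. Let $T^+=(-m,m)\times(0,\pi)$.

\begin{Lemma}\label{picone}
Let $h$ be a positive solution of $\nabla\cdot\sigma\nabla h=0$ in $\R\times(0,\pi)$, with $h(t+2m,\theta)=e^{2\ell}h(t,\theta)$ and $\ell>0$. Then
\[
(\pi\ell)^2\le\int_{T^+}p\sin^2\theta\ \int_{T^+}q\cos^2\theta .
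\]
\end{Lemma}

\begin{proof}
Put $w=\log h$, so that $\nabla w$ is periodic in $t$. Take $\eta\in C_c^\infty(0,\pi)$, and $\chi\in C_c^\infty(\R)$ with $\sum_n\chi(t+2mn)=1$. We test the equation with $\chi(t)\eta(\theta)^2/h$. By periodicity the term containing $\chi'$ vanishes, and
\[
\int_{T^+}\eta^2\,\sigma\nabla w\cdot\nabla w=2\int_{T^+}\eta\eta'\,\sigma\nabla w\cdot e_2 .
\]
In terms of $Y=\eta\nabla w-\eta'e_2$, this says that $\int_{T^+}\sigma Y\cdot Y=\int_{T^+}q\,\eta'^2$. Since $Y_1=\eta w_t$ and $Y_1^2\le p\,\sigma Y\cdot Y$, we obtain
\[
2\ell\int_0^\pi\eta^2=\int_{T^+}\eta\,Y_1\le\Big(\int_{T^+}p\,\eta^2\Big)^{1/2}\Big(\int_{T^+}q\,\eta'^2\Big)^{1/2}.
\]
Now let $\eta\to\sin\theta$ in $H^1_0(0,\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
The odd and the even functions of $\theta$ form two invariant subspaces of $X$. Let $\coth^2\ell_o$ and $\coth^2\ell_e$ be the largest eigenvalues in them. The deformation $\sigma_s$ preserves the symmetry, so the proof of Lemma \ref{degree} applies in each subspace. It shows that the corresponding eigenfunctions have degree one.

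A map $f$ of degree one is injective. Indeed, $|f|$ tends uniformly to $\infty$ as $t\to+\infty$ and to $0$ as $t\to-\infty$. For $z\ne0$, the winding number of $f-z$ on the circle $t=\mathrm{const}$ is therefore $1$ near $+\infty$ and $0$ near $-\infty$. By the argument principle, $z$ is attained exactly once.

For the odd eigenfunction, $u$ is odd in $\theta$ and $v$ is even. If $u(t,\theta)=0$, then $f(t,-\theta)=f(t,\theta)$, whence $\theta\in\{0,\pi\}$. So Lemma \ref{picone} applies to one of the functions $\pm u$. As $p$ and $q$ are even in both variables, the integrals over $T^+$ equal those over $\Cy$, and
\[
(\pi\ell_o)^2\le\int_\Cy p\sin^2\theta\int_\Cy q\cos^2\theta .
\]

For the even eigenfunction, $u$ is even and, by the normalization \eqref{mult}, $v$ is odd. In the same way, $v$ has constant sign for $0<\theta<\pi$. It is a solution for $\sigma^*=\sigma/\det\sigma$, and passing from $\sigma$ to $\sigma^*$ interchanges $p$ and $q$. Hence
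\[
(\pi\ell_e)^2\le\int_\Cy p\cos^2\theta\int_\Cy q\sin^2\theta .
\]
Take square roots, add, and use the Cauchy--Schwarz inequality. This gives
\[
2\ell_1\le\ell_o+\ell_e\le\frac1\pi\Big(\int_\Cy p\int_\Cy q\Big)^{1/2}=2\sqrt{PQ}.\qedhere
\]
\end{proof}

It remains to examine the laminates. Since \eqref{vis} involves voltages of arbitrarily high frequency, we leave a thin homogeneous layer at the outer boundary. The next statement is a one-dimensional analogue, uniform in the content, of the norm convergence theorem of \cite{FKR}.

\begin{Prop}\label{lam}
Let $0<\delta<m$. Let $\gamma_n(t)$ take the values $K$ and $K^{-1}$ alternately on $2n$ equal subintervals of $(0,m-\delta)$, and let $\gamma_n=1$ on $(m-\delta,m)$. Then
\[
\lim_{n\to\infty}\V(\gamma_nI)=\log\coth L^\delta,\qquad L^\delta=K_*(m-\delta)+\delta .
\]
\end{Prop}

\begin{proof}
Both $E^i$ and $E^c$ are diagonal in the Fourier basis. On $e^{\pm ik\theta}$, $k\ge1$, their ratio to the form of $\Lambda_0$ is $z(m)/y(m)$, where
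\[
y'=k\gamma_n^{-1}z,\qquad z'=k\gamma_ny .
\]
The initial value $(y,z)(0)$ is $(1,0)$ for $E^i$ and $(0,1)$ for $E^c$. On $(0,m-\delta)$, both $\gamma_n$ and $\gamma_n^{-1}$ converge weakly-$*$ to $K_*$. For fixed $k$, the solutions are uniformly Lipschitz, so they converge uniformly to those of the limiting system. The two ratios thus tend to $\tanh kL^\delta$ and $\coth kL^\delta$.

Moreover $y,z\ge0$ at $t=m-\delta$. Solving the system in the homogeneous layer, we see that both ratios lie in $[\tanh k\delta,\coth k\delta]$ for every $n$. Hence the convergence is uniform in $k$, and Lemma \ref{extreme} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Here $p=\gamma^{-1}$ and $q=\gamma$, so that
\[
\sqrt{PQ}\le\frac{P+Q}2=\frac1{4\pi}\int_\Cy(\gamma+\gamma^{-1})\le K_*m .
\]
By Lemma \ref{extreme}, part (i) follows from Theorem \ref{gap} and the inequality in (ii) from Theorem \ref{sym}. For the last assertion, let $n\to\infty$ and then $\delta\to0$ in Proposition \ref{lam}.
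\end{proof}

\begin{Remark}
Theorem \ref{sym} is sharp for all values of $P$ and $Q$, as the cloak $\diag(m/P,Q/m)$ shows. Suppose that several isotropic materials are to be used in prescribed amounts, measured by $dx/|x|^2$. This fixes $P$ and $Q$, and the cloak just described is the limit of fine concentric layers in constant proportions. So no symmetric arrangement of the same materials has a smaller gap $\kappa_1$. We do not know whether the inequality $\ell_1\le\sqrt{PQ}$ holds for all cloaks.
\end{Remark}

\end{document}
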